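\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\Hyp}{\mathbf{H}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\wt}{\widetilde}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newtheorem*{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\begin{document}

\frenchspacing

\title{Optimal bounds for surface actions on hyperbolic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{20F65, 20F67, 57K20}

\begin{abstract}
Let the fundamental group of a closed orientable surface of genus $g$ act on a $\delta$-hyperbolic space so that every essential simple closed curve has translation length at least $\epsilon$. We find a standard generating set that moves a point by $O(g\delta\log(2+\delta/\epsilon))$. This is optimal up to a universal factor for all $g\geq2$ and $\epsilon\leq\delta$, and the point may be prescribed anywhere on the axis of a simple closed curve. The proof shows that every action of a surface group on a hyperbolic space is dominated, with universal constants, by a Fuchsian one. We also show that positive injectivity radius forces acylindricity, which yields a bound for every one-ended finitely presented group.
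\end{abstract}

\maketitle

\section{Introduction}

Our main result is as follows; the terminology is explained in Section~\ref{sec:prelim}.

\begin{theorem}\label{thm:main}
There is a universal constant $C$ such that the following hold for every closed orientable surface $S$ of genus $g\geq 2$ and all $\delta,\epsilon>0$.
\begin{enumerate}
\item[(a)] Let $\pi_1(S)$ act isometrically on a geodesic space $X$ with $\delta$-thin triangles, so that every simple element has stable translation length at least $\epsilon$. Let $x$ be any point on an axis of any simple element. Then $\pi_1(S)$ has a standard generating set $\{\alpha_1,\ldots,\alpha_{2g}\}$ with
$$
d(x,\alpha_ix)\leq C\,g\,\delta\log(2+\delta/\epsilon)\qquad(i=1,\ldots,2g).
$$
\item[(b)] If $\epsilon\leq\delta$, there is such an action, with injectivity radius $\epsilon$, for which every generating set $A$ and every $x\in X$ satisfy $\sup_{\alpha\in A}d(x,\alpha x)\geq g\,\delta\log(2+\delta/\epsilon)$.
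\end{enumerate}
\end{theorem}

Barnard~\cite{Bar} proved that there is a bound $D(\delta,g,\epsilon)$ at \emph{some} point $x$, assuming that $X$ is ultracomplete and that \emph{every} nontrivial element has stable translation length at least $\epsilon$. His bound has order $N_g\,g\,\delta(1+\delta/\epsilon)$, where $N_g$ is an unspecified function of the genus. It is an ingredient in Bowditch's finiteness theorem for atoroidal surface bundles~\cite{Bow}. Barnard points out that for $X=\Hyp^n$ an area argument of Bonahon~\cite[Lemma 1.10]{Bon} allows one to prescribe $x$ on an axis, and that this argument is not available for general $X$. Theorem~\ref{thm:main} recovers that conclusion for simple elements. For non-simple elements it is false in general, as we show in Section~\ref{sec:thm}.

When $\epsilon>\delta$ our bound is $O(g\delta)$. Linear growth in $g$ is still necessary for each fixed $\delta$ and $\epsilon$, but we do not determine how the best coefficient behaves as $\epsilon/\delta\to\infty$. We make no attempt to optimize $C$.

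The theorem comes from a statement with no hypothesis on the action. For any isometric action of $\pi_1(S)$ on $X$, there are a hyperbolic metric on $S$ and an equivariant map $\Hyp^2\to X$ that is coarsely Lipschitz, with both constants a universal multiple of $\delta$. Such domination theorems, with Lipschitz constant one, were proved by Gu\'eritaud, Kassel and Wolff~\cite{GKW} for $\Hyp^2$, by Deroin and Tholozan~\cite{DT} for CAT$(-1)$ manifolds, and by Daskalopoulos, Mese, Sanders and Vdovina~\cite{DMSV} and Martin-Baillon~\cite{MB} for CAT$(-1)$ spaces. Those proofs use the curvature bound at small scales, where $\delta$-hyperbolicity says nothing. We use a circle packing of a minimal triangulation instead.

Our estimates also make quantitative the Gromov--Sela finiteness theorem for surface subgroups, which is recovered in~\cite{Bar}.

\begin{corollary}
For every hyperbolic group $G$ there is a constant $c$ such that, for all $g\geq2$, there are at most $(cg)^{2g}$ conjugacy classes of subgroups of $G$ isomorphic to the fundamental group of the closed orientable surface of genus $g$.
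\end{corollary}

Kahn and Markovi\'c~\cite{KM} proved this for closed hyperbolic $3$-manifold groups, together with a lower bound of the same form, so the exponent $2g$ is optimal. See~\cite{HRW} for cusped $3$-manifolds.

Barnard's theorem has been extended to one-ended finitely presented groups by Dahmani and Fujiwara~\cite{DF} when $X$ is a curve complex, and by Bowditch~\cite{Bow2} when the action is acylindrical. Our second theorem shows that Barnard's hypothesis on the injectivity radius suffices by itself.

\begin{theorem}\label{thm:acyl}
Let a group $G$ act isometrically on a geodesic space $X$ with $\delta$-thin triangles, with injectivity radius at least $\epsilon>0$.
\begin{enumerate}
\item[(a)] The action is acylindrical. More precisely, for every $R\geq0$ there is $L=L(\delta,\epsilon,R)$ such that if $d(x,y)\geq L$, then at most $2R/\epsilon+1$ elements of $G$ move both $x$ and $y$ by at most $R$.
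\item[(b)] If $G$ is one-ended and finitely presented, with finite generating set $A$, then there are an automorphism $\theta$ of $G$ and a point $x\in X$ with $d(x,\theta(\alpha)x)\leq D$ for all $\alpha\in A$, where $D$ depends only on $G$, $A$, $\delta$ and $\epsilon$.
\end{enumerate}
\end{theorem}

Part (b) is obtained by combining part (a) with Bowditch's theorem.

\section{Preliminaries}\label{sec:prelim}

We write $O(t)$ for a quantity bounded in absolute value by a universal multiple of $t$. A geodesic space $(X,d)$ has \emph{$\delta$-thin triangles}, or is \emph{$\delta$-hyperbolic}, if each side of a geodesic triangle lies within $\delta$ of the union of the other two. Up to a universal factor in the constant, this is equivalent to Gromov's four-point condition~\cite[III.H.1]{BH}. So after dividing the metric by a universal multiple of $\delta$, we may assume that triangles are $1$-thin and that
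\begin{equation}\label{eq:four}
d(w,x)+d(y,z)\leq\max\{d(w,y)+d(x,z),\ d(w,z)+d(x,y)\}+2
\end{equation}
for all $w,x,y,z\in X$. We then call $X$ \emph{normalized}. If $m$ lies on a geodesic $[x,y]$, then \eqref{eq:four} gives
\begin{equation}\label{eq:convex}
d(w,m)\leq\max\{d(w,x)-d(x,m),\ d(w,y)-d(y,m)\}+2.
\end{equation}

The \emph{stable translation length} of an isometry $u$ is $\ell(u)=\lim_{n\to\infty} d(x,u^nx)/n$. It satisfies $\ell(u^n)=|n|\ell(u)$, and $\ell(u)\leq d(x,ux)$ for all $x$. The \emph{injectivity radius} of an action is the infimum of $\ell$ over the nontrivial elements of the group. Applying \eqref{eq:convex} twice to estimate $d(m,um)$, where $m$ is the midpoint of $[x,y]$, we get
\begin{equation}\label{eq:mid}
\ell(u)\leq\max\{d(x,ux),\,d(y,uy),\,d(x,uy),\,d(y,ux)\}-d(x,y)+4.
\end{equation}

Fix a universal constant $c_0$ such that any two points at infinity of a $\delta$-hyperbolic space are joined by a $(1,c_0\delta)$-quasigeodesic~\cite[Remark 2.16]{KB}. If $\ell(u)>0$, an \emph{axis} of $u$ is any such quasigeodesic joining its two fixed points at infinity. Thus axes always exist, and any geodesic joining the fixed points is one. By stability of quasigeodesics, any two axes of $u$ are at Hausdorff distance $O(\delta)$, and the union of all of them is $O(\delta)$-quasiconvex.

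Throughout, $S$ is a closed orientable surface of genus $g\geq2$, and $\wt Z$ is the preimage of $Z\subseteq S$ in the universal cover $\wt S$. An element of $\pi_1(S)$ is \emph{simple} if its conjugacy class is represented by an essential simple closed curve. A \emph{standard generating set} is an ordered generating set $\{\alpha_1,\ldots,\alpha_{2g}\}$ with $[\alpha_1,\alpha_2]\cdots[\alpha_{2g-1},\alpha_{2g}]=1$. A \emph{spine} is a graph in $S$ whose complement is an open disk.

We use the collar lemma in the following form~\cite[Section 4.1]{Bus}. For a hyperbolic metric on $S$, a simple closed geodesic of length $l$ has a collar with metric
$$
dr^2+l^2\cosh^2r\,dt^2,\qquad |r|<\log\coth(l/4),\quad t\in\R/\Z,
$$
and disjoint geodesics have disjoint collars. If $l\leq1/2$, we call the annulus $\{l\cosh r<1\}$ a \emph{tube}. There are at most $3g-3$ tubes, their closures are disjoint, and a closed ball of radius $1/5$ in $\wt S$ embeds in $S$ whenever its center projects outside the tubes.

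\section{Main Proposition}\label{sec:prop}

This section proves the domination statement from the introduction. Four of its steps are general facts about hyperbolic spaces. We state them as Lemmas~\ref{lem:fill}--\ref{lem:glue} where they are needed, and prove them in Section~\ref{sec:lem}.

\begin{proposition}
There is a universal constant $C_0$ with the following property. For every isometric action of $\pi_1(S)$ on a $\delta$-hyperbolic space $X$ with $\delta>0$, there are a hyperbolic metric $\sigma$ on $S$ and an equivariant map $f\colon\wt S\to X$ such that
$$
d(f(p),f(q))\leq C_0\delta\,\big(d_\sigma(p,q)+1\big)\qquad\text{for all }p,q\in\wt S.
$$
Given a simple element $h$ with $\ell(h)>0$, we may also arrange that every axis of $h$ lies in the $C_0\delta$-neighborhood of $f(\wt S)$.
\end{proposition}

In this section and the next, $X$ is normalized. We first find a metric and a map that work outside the tubes. We then replace the tubes, and finally take $h$ into account.

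A labeling of the vertices of a complex by points of $X$ is \emph{admissible} if adjacent vertices have labels at distance at most $4$.

\begin{lemma}\label{lem:fill}
An admissible labeling of a cycle of length $n\geq3$ extends to an admissible labeling of a simplicial disk that is bounded by the cycle and has at most $31n$ interior vertices. Every interior edge of this disk has an interior endpoint.
\end{lemma}

Consider simplicial triangulations $T$ of $S$ whose lift $\wt T$ has an equivariant admissible labeling. These exist: label the lift of any simplicial triangulation equivariantly, subdivide the edges using geodesics of $X$, and fill in the faces by Lemma~\ref{lem:fill}. Fix such a $T$ with the least possible number of vertices, together with its labeling.

By the Koebe--Andreev--Thurston theorem (\cite[Section 13.7]{Thu}, \cite{CdV}), there is a hyperbolic metric $\sigma_0$ on $S$ carrying a circle packing with the combinatorics of $T$. That is, the vertices of $\wt T$ correspond equivariantly to closed round disks in $(\wt S,\sigma_0)$ with disjoint interiors, and two disks touch exactly when the vertices are adjacent. Each complementary region, or \emph{interstice}, is bounded by the three disks of a triangle. It follows that the vertices whose disks meet a given circle or ball span a connected subgraph of $\wt T$, if there are any.

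For each $p\in\wt S$ choose, equivariantly, a disk that contains $p$ or bounds the interstice containing $p$. Let $f_0(p)$ be its label. Let $S_0$ be the complement in $S$ of the tubes of $\sigma_0$.

Fix $p\in\wt{S_0}$, and identify $\wt S$ with the Poincar\'e disk so that $p$ is the origin. The disks of the packing are then Euclidean disks. Let $B_s$ be the closed Euclidean ball of radius $s$ about $p$, and put $R=\tanh(1/10)$, so that $B_R$ embeds in $S$. Let $N(s)$ be the number of disks meeting $B_s$, and $n(s)$ the number meeting $\partial B_s$.

\medskip
\noindent{\bf Claim 1}: $N(s)\leq193\,n(s)$ for $0<s\leq R$.

\smallskip
\noindent\emph{Proof of Claim 1:} Let $H$ be the graph spanned by the vertices whose disks meet $\partial B_s$, and $W$ the graph spanned by those whose disks lie in the interior of $B_s$. We may assume that $W$ is nonempty. Every neighbor of a vertex of $W$ lies in $W$ or in $H$. In particular $H$ is nonempty, and it is connected.

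Let $W'$ be a component of $W$, and let $U$ be the union of the open stars of its vertices. Then $U$ is bounded, open, connected and disjoint from $H$, and its frontier lies in $H$. So $U$ is a bounded face of the connected plane graph $H$. It is therefore the interior of a polygon attached along a closed edge path of some length $m\geq3$.

Moreover $U$ embeds in $S$. Indeed, if $U$ meets $aU$ for some $a\in\pi_1(S)$, then a vertex of $W'$ is equal or adjacent to a vertex of $aW'$. Hence $B_s$ meets $aB_s$, and $a=1$.

We retriangulate $U$ and its translates. Let $v_1,\ldots,v_m$ be the corners of the polygon. Insert a parallel cycle $v_1',\ldots,v_m'$, give $v_i'$ the label of $v_i$, and join $v_i'$ to $v_i$ and $v_{i+1}$. Fill the new cycle by Lemma~\ref{lem:fill}. Since $v_i$ and $v_{i+1}$ have distinct images in $S$, no loops or multiple edges are created in $S$, and the new triangulation is simplicial. Its labeling is admissible, so by minimality $W'$ has at most $32m$ vertices.

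Distinct components of $W$ give distinct faces of $H$, and the simple plane graph $H$ has at most $3n(s)$ edges. So the numbers $m$ sum to at most $6n(s)$, and $W$ has at most $192\,n(s)$ vertices. This proves Claim 1.

\medskip
The next step is a discrete form of the length--area proof of Gromov's Schwarz lemma~\cite{Gro}. The way disks are counted comes from the circle packing proof of the planar separator theorem~\cite{MTTV}.

\medskip
\noindent{\bf Claim 2}: $N(R/2)<10^7$.

\smallskip
\noindent\emph{Proof of Claim 2:} Let $0<s<s'\leq R$. For a disk $\Delta$ of the packing, let $a_\Delta$ be the length of the interval of $t\in[s,s']$ for which $\Delta$ meets $\partial B_t$. Then $\Delta\cap B_{s'}$ contains a Euclidean disk of diameter $a_\Delta$. Comparing areas gives $\sum a_\Delta^2\leq4R^2$. By Claim 1 and the Cauchy--Schwarz inequality,
$$
\frac{(s'-s)N(s)}{193}\leq\int_s^{s'}n(t)\,dt=\sum_\Delta a_\Delta\leq2R\sqrt{N(s')}.
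$$
The numbers $N_k=N((1-2^{-k})R)$, for $k\geq1$, thus satisfy $N_k\leq772\cdot2^k\sqrt{N_{k+1}}$. They are bounded by $N(R)$, so $M=\sup_k4^{-k}N_k$ is finite, and $M\leq1544\sqrt M$. Hence $N_1\leq4\cdot1544^2<10^7$, which proves Claim 2.

\medskip
It follows that $f_0(B_{R/2})$ has diameter $O(1)$. So there is a universal constant $K\geq2$ such that
\begin{equation}\label{eq:thick}
d(f_0(p),f_0(q))\leq K\lceil L\rceil\quad\text{if $p$ and $q$ are joined in $\wt{S_0}$ by a path of length $L$.}
\end{equation}

The tubes of $\sigma_0$ may have the wrong depth and twist. The next lemma determines the right ones. Its second part replaces the linear dependence on $1/\ell(u)$ in the corresponding lemma of~\cite{Bar} by a logarithmic one.

\begin{lemma}\label{lem:power}
Suppose an isometry $u$ of $X$ moves each of the points $x$ and $y$ by at most $K$, where $K\geq2$.
\begin{enumerate}
\item[(a)] For all $n\geq1$, we have $d(x,u^nx)\leq n\ell(u)+K+2K\log_2n$.
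\item[(b)] If $\ell(u)>0$, then $d(x,u^ky)\leq6+2K+2K\log_2(1+6/\ell(u))$ for some $k\in\Z$.
\end{enumerate}
\end{lemma}

Consider a tube, with core length $l\leq1/2$. Lift its closure to a strip $[-w_0,w_0]\times\R$ with coordinates $(r,t)$, and let $u\in\pi_1(S)$ be the deck transformation $t\mapsto t+1$. The boundary circles of the tube have length $1$. So by \eqref{eq:thick}, $u$ moves $x=f_0(-w_0,0)$ and $y=f_0(w_0,0)$ by at most $K$. We can choose $\lambda\in(0,1/2]$ and $k\in\Z$ with
\begin{equation}\label{eq:lambda}
\ell(u)\leq2K\lambda\qquad\text{and}\qquad d(x,u^ky)=O(\log(1/\lambda)).
\end{equation}
Indeed, if $\ell(u)>0$, we take $\lambda=\ell(u)/2K$ and use Lemma~\ref{lem:power}(b). If $\ell(u)=0$, we take $k=0$ and $\lambda$ so small that $d(x,y)\leq\log(1/\lambda)$.

Define $w>0$ by $\lambda\cosh(w/2)=1$. Choose new coordinates $(r,t)\in[-w,w]\times\R$ on the strip in which $u$ is still $t\mapsto t+1$. We require that they differ from the old coordinates by a translation near each boundary line, and that $(-w,0)$ and $(w,0)$ are the points formerly called $(-w_0,0)$ and $(w_0,k)$. Thus $f_0(-w,0)=x$ and $f_0(w,0)=u^ky$. Give the tube the metric
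$$
dr^2+\lambda^2\cosh^2(r/2)\,dt^2.
$$
Doing this for every tube, and keeping $\sigma_0$ on $S_0$, gives a continuous Riemannian metric $\sigma_1$ on $S$.

\medskip
\noindent{\bf Claim 3}: $d(f_0(p),f_0(q))=O(d_{\sigma_1}(p,q)+1)$ for all $p,q\in\wt{S_0}$.

\smallskip
\noindent\emph{Proof of Claim 3:} Join $p$ to $q$ by a path of $\sigma_1$-length $L\leq d_{\sigma_1}(p,q)+1$ making finitely many excursions into the strips. Consider an excursion of length $b$ whose endpoints have $t$-coordinates differing by $\tau\geq0$. Along it $w-|r|\leq b/2$, so $\lambda\cosh(r/2)\geq\max\{\lambda,e^{-b/4}\}$. Hence
$$
\tau\leq b/\lambda\qquad\text{and}\qquad\tau\leq be^{b/4}.
$$
If the excursion crosses the strip, then also $b\geq2w\geq4\log(1/\lambda)>1$.

If $b\leq1$, the endpoints therefore lie on the same boundary line, and we replace the excursion by an arc of that line, of length $\tau\leq2b$.

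If $b>1$, move each endpoint along its boundary line to a nearest point with $t\in\Z$. By \eqref{eq:thick} and Lemma~\ref{lem:power}(a), the distance between the $f_0$-images of the endpoints is at most
$$
(\tau+1)\ell(u)+O(\log(\tau+2)),
$$
plus $d(x,u^ky)$ if the excursion crosses the strip. By \eqref{eq:lambda}, each of these terms is $O(b)$.

There are at most $L$ excursions with $b>1$. The rest of the modified path consists of at most $L+1$ paths in $\wt{S_0}$, of total length at most $2L$. Applying \eqref{eq:thick} to these proves Claim 3.

\medskip
\noindent{\bf Claim 4}: There is a hyperbolic metric $\sigma$ on $S$ with $d_{\sigma_1}\leq3d_\sigma$ on $\wt S$.

\smallskip
\noindent\emph{Proof of Claim 4:} A metric $dr^2+\varphi(r)^2dt^2$ has curvature $-\varphi''/\varphi$, so away from $\partial S_0$ the curvature of $\sigma_1$ is $-1$ or $-1/4$. Near a component of $\partial S_0$, let $\varphi_1$ and $\varphi_2$ be the inner and outer warping functions, continued analytically across it. On that component both equal $1$, and their outward derivatives are $\frac12\sqrt{1-\lambda^2}<\sqrt{1-l^2}$. So the warping function of $\sigma_1$ nearby is $\max\{\varphi_1,\varphi_2\}$. Replace it by
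$$
\varphi=\tfrac12\big(\varphi_1+\varphi_2+\chi(\varphi_1-\varphi_2)\big),
$$
where $\chi$ is a smooth convex function with $\chi(s)=|s|$ outside a small interval about $0$. Then $\varphi\geq\max\{\varphi_1,\varphi_2\}$. If the interval is small enough, then also $\varphi''\geq\min\{\varphi_1'',\varphi_2''\}\geq\varphi/9$.

We obtain a smooth metric $\sigma_2\geq\sigma_1$ of curvature at most $-1/9$. Let $\sigma$ be the hyperbolic metric conformal to it. The Ahlfors--Schwarz lemma~\cite{Ahl} says that a conformal metric of curvature at most $-1$ is bounded above by the hyperbolic one. Thus $\sigma_2/9\leq\sigma$ as tensors, which proves Claim 4.

\medskip
It remains to define a map on all of $\wt S$. The lemma that does this is an equivariant relative of Lang's extension theorems~\cite{Lang}.

\begin{lemma}\label{lem:extend}
Let a group act isometrically on $X$, and freely and isometrically on a metric space $Z$. Let $f_0\colon Z_0\to X$ be an equivariant map on a nonempty invariant subset of $Z$, with $d(f_0(p),f_0(q))\leq Md_Z(p,q)+M'$ for some constants $M,M'\geq0$. Then there is an equivariant map $f\colon Z\to X$ with $d(f(p),f(q))\leq Md_Z(p,q)+7$.
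\end{lemma}

By Claims 3 and 4, this applies to $Z=(\wt S,\sigma)$ and $Z_0=\wt{S_0}$ with $M=O(1)$. The first assertion of the Proposition follows.

To prove the second assertion, we apply the first to a larger space, made of copies of $X$ glued along neighborhoods of axes. Let $\mathcal T$ be a simplicial tree with vertex set $V$. Suppose each edge $e$ is assigned a nonempty $\kappa$-quasiconvex set $Q_e\subseteq X$, and put
$$
A_e=\{x\in X: d(x,Q_e)\leq\kappa+2\},\qquad Y=X\times V.
$$
If $e_1,\ldots,e_k$ are the successive edges of the segment $[v,v']\subseteq\mathcal T$, a \emph{chain} from $(x,v)$ to $(x',v')$ is a sequence $x=x_0,x_1,\ldots,x_{k+1}=x'$ with $x_i\in A_{e_i}$ for $1\leq i\leq k$. Its length is $\sum_i d(x_i,x_{i+1})$. Let $d_Y$ be the infimal length of a chain. This is a pseudo-metric, since the concatenation of two chains contains a chain as a subsequence. The projection $Y\to X$ is $1$-Lipschitz.

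\begin{lemma}\label{lem:glue}
The pseudo-metric $d_Y$ satisfies \eqref{eq:four} with $2$ replaced by a constant depending only on $\kappa$.
\end{lemma}

Let $\gamma$ be a simple closed curve representing $h$, and let $\mathcal T$ be the tree dual to $\wt\gamma$. It has an edge $e_0$ with stabilizer $\langle h\rangle$. Let $Q$ be the union of the axes of $h$, and put $Q_{ae_0}=aQ$ for $a\in\pi_1(S)$. Then $\kappa=O(1)$, and $\pi_1(S)$ acts diagonally on $Y$, preserving $d_Y$.

Join distinct points of $Y$ by a unit edge when their distance is at most $1$. Subdividing chains along geodesics shows that distances between vertices of this graph lie between $d_Y$ and $d_Y+2$. So the graph is an $O(1)$-hyperbolic geodesic space. Apply the first assertion to it, and move the values of the resulting map equivariantly to nearby vertices. We obtain a hyperbolic metric $\sigma$ and an equivariant map $(f,\nu)\colon\wt S\to X\times V$ that is coarsely Lipschitz for $d_Y$, with universal constants. The same is then true of $f$.

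Take a triangulation of $S$ with vertices off $\gamma$ and edges of $\sigma$-length at most $1$. Color each vertex $p$ of its lift according to the side of $e_0$ containing $\nu(p)$. This coloring descends to the annulus $\wt S/\langle h\rangle$. Let $\nu_0(p)\in V$ be the component of $\wt S\setminus\wt\gamma$ containing $p$. For fixed $p$, the elements $a$ such that $e_0$ lies in $a[\nu(p),\nu_0(p)]$ form finitely many cosets $\langle h\rangle a$. Hence all but finitely many vertices of the annulus are colored according to their side of the closed lift of $\gamma$.

Joining the midpoints of the two-colored edges in each triangle therefore gives a compact $1$-manifold separating the two ends of the annulus. One of its components is essential, and lifts to an $h$-invariant line. Following this line, we find vertices $p_j$ $(j\in\Z)$, each on a two-colored edge, with $d_\sigma(p_j,p_{j+1})\leq1$ and $p_{j+J}=hp_j$ for some $J\geq1$.

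Any chain joining the images of the ends of a two-colored edge has a point in $A_{e_0}$. So $d(f(p_j),A_{e_0})=O(1)$. Given an axis $\Lambda\colon\R\to X$ of $h$, we can thus choose $t_j\in\R$ with $d(f(p_j),\Lambda(t_j))=O(1)$, and then $t_{j+1}-t_j=O(1)$. As $j\to\pm\infty$, the points $f(p_j)$ tend to the two fixed points of $h$, so the $t_j$ are unbounded both above and below. Hence every point of $\Lambda$ is within $O(1)$ of some $f(p_j)$. This finishes the proof of the Proposition.

\section{Proofs of Lemmas \ref{lem:fill}--\ref{lem:glue}}\label{sec:lem}

Lemma~\ref{lem:fill} and Lemma~\ref{lem:power}(a) are forms of standard facts (compare~\cite{CDP}); we include the proofs for completeness.

\begin{proof}[Proof of Lemma~\ref{lem:fill}]
Suppose first that $n\leq7$. Let $o$ be one of the labels, so that all labels are within $12$ of $o$. We build the disk inward. Suppose the label $x$ farthest from $o$ on the current cycle has $d(x,o)>4$, and let $x'\in[x,o]$ be at distance $2$ from $x$. By \eqref{eq:convex}, $x'$ is within $4$ of both neighboring labels. So we may attach two triangles that replace this vertex of the cycle by a new one labeled $x'$. After at most $28$ such steps all labels on the cycle are within $4$ of $o$, and we cone it off to a new vertex labeled $o$. This uses at most $29$ interior vertices.

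Now let $n\geq8$. Fix any $o\in X$, and index the labels cyclically so that $x_0$ is farthest from $o$. Then \eqref{eq:four}, applied to $x_{-2},x_2,x_0,o$, gives $d(x_{-2},x_2)\leq10$. Join these two vertices by an admissibly labeled path with three edges. This adds two vertices and leaves cycles of lengths $7$ and $n-1$, which we fill by induction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:power}]
(a) Put $a_n=d(x,u^nx)$ and $\beta=a_2-a_1-2$. Applying \eqref{eq:four} to $x,u^nx,u^{n-1}x,u^{n+1}x$ gives $a_n+\beta\leq\max\{a_{n-1},a_{n+1}\}$. If $\beta>0$, it follows inductively that $a_{n+1}\geq a_n+\beta$ for $n\geq1$. So in all cases $\beta\leq\ell(u)$. The same argument for $u^j$ gives $a_{2j}\leq a_j+j\ell(u)+2$. With $j=\lfloor n/2\rfloor$ we get $a_n\leq a_j+j\ell(u)+2K$, and (a) follows by induction.

(b) Let $n=\lfloor6/\ell(u)\rfloor+1$ and $v=u^n$, so that $6<\ell(v)\leq6+K$. By (a), $v$ moves both $x$ and $y$ by at most
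$$
K'=6+2K+2K\log_2(1+6/\ell(u)).
$$
Replace $y$ by a point of $\langle v\rangle y$ nearest to $x$, and suppose that $s=d(x,y)>K'$. Then \eqref{eq:four} gives $d(x,vy)+d(y,vx)\leq2s+2$. Both terms on the left are at least $s$ by the choice of $y$, so both are at most $s+2$. Now \eqref{eq:mid} gives $\ell(v)\leq6$, a contradiction.
\end{proof}

The other two lemmas share an observation. Call $F\colon X\to\R$ \emph{$E$-convex} if
\begin{equation}\label{eq:Econvex}
F(m)\leq\max\{F(x)-d(x,m),\ F(y)-d(y,m)\}+E
\end{equation}
whenever $m\in[x,y]$. If $F$ is $E$-convex and bounded below, and $F(z)\leq\inf F+1$, then
\begin{equation}\label{eq:growth}
F(y)\geq\inf F+d(z,y)-2E-2\qquad\text{for all }y\in X.
\end{equation}
This is clear if $d(z,y)\leq E+2$. Otherwise, apply \eqref{eq:Econvex} to the point $m\in[z,y]$ at distance $E+2$ from $z$, and note that $F(z)-d(z,m)+E<\inf F$.

\begin{proof}[Proof of Lemma~\ref{lem:extend}]
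For $p\in Z$ put
$$
F_p(x)=\sup_{q\in Z_0}\big(d(x,f_0(q))-Md_Z(p,q)\big).
$$
This function is finite by the hypothesis on $f_0$. It is bounded below, and $2$-convex by \eqref{eq:convex}. Also $|F_p-F_q|\leq Md_Z(p,q)$. Since the action on $Z$ is free, we can choose $f(p)$ equivariantly with $F_p(f(p))\leq\inf F_p+1$. Given $p$ and $q$, we may assume that $\inf F_p\geq\inf F_q$. By \eqref{eq:growth},
$$
\inf F_p+d(f(p),f(q))-6\leq F_p(f(q))\leq\inf F_q+1+Md_Z(p,q),
$$
and the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:glue}]
In this proof, $\doteq$ denotes equality up to an additive error bounded in terms of $\kappa$. For $a\in Y$, let $v_a\in V$ be its second coordinate. Fix $v\in V$ and put $F_a(x)=d_Y(a,(x,v))$, a $1$-Lipschitz function on $X$. Choose $z_a\in X$ with $c_a:=F_a(z_a)\leq\inf F_a+1$. Put $E=2\kappa+11$.

\medskip
\noindent{\bf Claim 5}: Let $a,b\in Y$, let $w$ be the median of $v,v_a,v_b$ in $\mathcal T$, and let $m\in[x,y]\subseteq X$. Then either $m\in A_e$ for every edge $e$ of $[v,w]$, or
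$$
F_a(m)\leq F_a(x)-d(x,m)+E,\qquad\text{or}\qquad F_b(m)\leq F_b(y)-d(y,m)+E.
$$

\smallskip
\noindent\emph{Proof of Claim 5:} Suppose the first alternative fails, and let $e$ be the edge of $[v,w]$ nearest to $v$ with $m\notin A_e$. Take chains from $a$ to $(x,v)$ and from $b$ to $(y,v)$ with lengths within $1$ of the infimum. Let $p,q\in A_e$ be their points corresponding to $e$, and choose $p',q'\in Q_e$ within $\kappa+3$ of $p,q$.

The point $m$ is within $2$ of one of $[x,p']$, $[p',q']$ and $[q',y]$. The middle one is excluded because $m\notin A_e$. By symmetry we may assume it is the first, so that
$$
d(p,m)+d(m,x)\leq d(p,x)+2\kappa+10.
$$
In the first chain, replace every point after $p$ by $m$. By the choice of $e$, this gives a chain from $a$ to $(m,v)$. Its length is at most $F_a(x)+1-d(p,x)+d(p,m)$, which proves Claim 5.

\medskip
Take $b=a$ in Claim 5, and write $a=(\bar a,v_a)$. In the first alternative $F_a(m)=d(\bar a,m)$, while $F_a\geq d(\bar a,\cdot)$ everywhere, so \eqref{eq:Econvex} follows from \eqref{eq:convex}. In the other alternatives it holds directly. Thus $F_a$ is $E$-convex, and by \eqref{eq:growth},
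\begin{equation}\label{eq:gate}
F_a(x)\doteq c_a+d(z_a,x).
\end{equation}
Put $d^*(a,b)=c_a+d(z_a,z_b)+c_b$. By the triangle inequality, $d_Y\leq d^*$.

\medskip
\noindent{\bf Claim 6}: We have $d_Y(a,b)\doteq d^*(a,b)$ if $v\in[v_a,v_b]$, and also if $d(z_a,z_b)$ exceeds a constant depending only on $\kappa$.

\smallskip
\noindent\emph{Proof of Claim 6:} In the first case $d_Y(a,b)=\inf(F_a+F_b)$, and we apply \eqref{eq:gate}.

In the second case put $s=d(z_a,z_b)$. Let $m,m'\in[z_a,z_b]$ be at distance $E+2$ from $z_a$ and $z_b$ respectively. Apply Claim 5 to each of them, with $x=z_a$ and $y=z_b$. The last two alternatives contradict the choice of $z_a$ and $z_b$. So $(m,v)$ and $(m,w)$ are at distance zero, as are $(m',v)$ and $(m',w)$.

Define $z_a',c_a',z_b',c_b'$ as above, using $w$ in place of $v$. Comparing \eqref{eq:gate} at $v$ and at $w$ gives
\begin{align*}
c_a'+d(z_a',m)&\doteq c_a, & c_a'+d(z_a',m')&\doteq c_a+s,\\
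c_b'+d(z_b',m')&\doteq c_b, & c_b'+d(z_b',m)&\doteq c_b+s.
\end{align*}
So for large $s$, the sum $d(z_a',m')+d(z_b',m)$ exceeds $d(z_a',m)+d(z_b',m')+2$. By \eqref{eq:four} it is then at most $d(z_a',z_b')+s+2$. Adding $c_a'+c_b'$, we find that $c_a+c_b+s$ is at most $c_a'+d(z_a',z_b')+c_b'$, up to a bounded error. The latter is $\doteq d_Y(a,b)$ by the first case, since $w\in[v_a,v_b]$. This proves Claim 6.

\medskip
Now take four points $a_1,\ldots,a_4\in Y$, and write $d_{ij}=d_Y(a_i,a_j)$. After renumbering, we can choose $v$ on $[v_{a_i},v_{a_j}]$ for every pair $\{i,j\}$ except possibly $\{3,4\}$. By Claim 6, $d_{ij}\doteq d^*(a_i,a_j)$ for these five pairs. If $d(z_{a_3},z_{a_4})$ is large, the same holds for the sixth pair, and the four-point condition follows from that for the points $z_{a_i}$. Otherwise $d_{13}+d_{24}\doteq d_{14}+d_{23}$, and $d_{12}+d_{34}$ exceeds these sums by at most a bounded amount, because $d_Y\leq d^*$. The four-point condition again follows.
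\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:thm}

The Proposition reduces the upper bound to two facts about surfaces.

\begin{lemma}\label{lem:spine}
If $S$ has a hyperbolic metric with systole at least $\eta$, then it has a spine of length $O(g\log(2+1/\eta))$.
\end{lemma}

\begin{proof}
Let $P\subset S$ be a maximal set of points at mutual distance at least $1$. Comparing areas shows that $O(g)$ of them lie outside the tubes. Two points of $P$ in the same tube have $r$-coordinates differing by at least $1/2$, and a tube has width at most $2\log(2/\eta)$. Hence $|P|=O(g\log(2+1/\eta))$.

The Voronoi cells of $\wt P$ in $\Hyp^2$ are convex polygons contained in balls of radius $1$, so each has perimeter at most $2\pi\sinh1$. They project to a cell decomposition of $S$ with $|P|$ faces. Delete edges separating distinct faces, one at a time, until a single face remains.
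\end{proof}

The second fact is the classical reduction of a polygon to normal form, with lengths controlled as in the work of Lazarus, Pocchiola, Vegter and Verroust~\cite{LPVV}.

\begin{lemma}\label{lem:standard}
If $\Gamma$ is a spine of length $L$ and $v$ is a vertex of $\Gamma$, then $\pi_1(S,v)$ has a standard generating set represented by loops of length at most $4L$.
\end{lemma}

\begin{proof}
The boundary of the complementary disk is an edge loop $W$ at $v$ that traverses each edge once in each direction. Suppose the occurrences of two edges interleave, so that
$$
W=W_1\,a\,W_2\,b\,W_3\,a^{-1}W_4\,b^{-1}W_5.
$$
Then
$$
\xi=W_1aW_3^{-1}W_4^{-1}W_1^{-1},\qquad\zeta=W_1W_4W_3W_2bW_4^{-1}W_1^{-1},\qquad W'=W_1W_4W_3W_2W_5
$$
are edge loops at $v$, and $W=\xi\zeta\xi^{-1}\zeta^{-1}W'$ in $\pi_1(\Gamma,v)$. Each of $\xi$ and $\zeta$ is at most twice as long as $W$, so has length at most $4L$.

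Let $\Gamma'$ be $\Gamma$ with the open edges $a$ and $b$ removed. The loop $W'$ visits every vertex, and traverses every edge of $\Gamma'$ once in each direction. In particular $\Gamma'$ is connected. Since $\xi$ crosses $a$ once and avoids $b$, while $\zeta$ does the opposite, $\pi_1(\Gamma)=\langle\xi\rangle*\langle\zeta\rangle*\pi_1(\Gamma')$.

Repeat with $(\Gamma',W')$ until, after $k$ steps, no two edges interleave. The remaining loop then cancels completely. Thus $\pi_1(S)$ is the free product of
$$
\big\langle\xi_1,\zeta_1,\ldots,\xi_k,\zeta_k\mid[\xi_1,\zeta_1]\cdots[\xi_k,\zeta_k]\big\rangle
$$
and a free group. Since $\pi_1(S)$ is neither free nor a nontrivial free product, the free factor is trivial and $k=g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(a) Let $x$ lie on an axis of the simple element $h$. Take $\sigma$ and $f$ from the Proposition, and $p\in\wt S$ with $d(x,f(p))=O(\delta)$. For each nontrivial $a\in\pi_1(S)$, the Proposition implies that $\ell(a)$ is at most $C_0\delta$ times the $\sigma$-length of the corresponding closed geodesic. A shortest closed geodesic is simple, so the systole of $\sigma$ is at least $\epsilon/(C_0\delta)$.

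By Lemma~\ref{lem:spine} there is a spine of length $L=O(g\log(2+\delta/\epsilon))$. Each lift of its complementary disk has perimeter $2L$, hence diameter at most $L$. So $p$ is within $L$ of a lift of a vertex. Lemma~\ref{lem:standard} now gives a standard generating set with $d_\sigma(p,\alpha_ip)\leq6L$. Therefore
$$
d(x,\alpha_ix)\leq2d(x,f(p))+C_0\delta(6L+1)=O\big(g\delta\log(2+\delta/\epsilon)\big).
$$

(b) Put $\eta=\epsilon/\delta\leq1$. Choose $g-1$ disjoint separating curves that cut $S$ into a linear chain of pieces of genus one, and extend them to a pants decomposition. Each of the two end pieces contains a nonseparating pants curve; call these $\gamma_1$ and $\gamma_2$. Give $S$ a hyperbolic metric in which all pants curves have length $\eta$. Their collars have width at least $2\log(4/\eta)>1$, and every other simple closed geodesic crosses one of them. So the systole is $\eta$. Also, the distance from $\gamma_1$ to $\gamma_2$ is at least $2(g-1)\log(4/\eta)$.

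Let $X$ be $\wt S=\Hyp^2$ with distances multiplied by $\delta$. Its triangles are $\delta$-thin, and the action has injectivity radius $\epsilon$. Suppose all elements of a generating set move $x$ by at most $D$. They are represented by loops in $S$ of length at most $D/\delta$ with a common base point. These loops generate $H_1(S)$, so their union meets both $\gamma_1$ and $\gamma_2$. Hence
\[
D\geq2(g-1)\delta\log(4\delta/\epsilon)\geq g\delta\log(2+\delta/\epsilon).\qedhere
\]
\end{proof}

Linear growth in $g$ is needed for $\epsilon>\delta$ as well. Take a closed hyperbolic surface with systole at least $\epsilon/\delta$, and a homomorphism of its fundamental group onto $\Z$. The preimage of $n\Z$ is a surface group of genus linear in $n$. Each of its generating sets contains an element whose image has absolute value at least $n$, and whose translation length is therefore at least a fixed multiple of $n$.

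Nor can one allow $x$ to lie on the axis of an arbitrary element. Kapovich~\cite[proof of Theorem A]{Kap} constructs a hyperbolic HNN extension
$$
G^*=\langle\pi_1(S),t\mid t^{-1}at=\varphi(a),\ a\in F\rangle,
$$
where $F<\pi_1(S)$ is free of rank two and $\varphi\colon F\to F$ is injective. Let $X$ be the Cayley graph of $G^*$ for $t$ together with finitely many generators of $\pi_1(S)$. In a hyperbolic group, the stable translation lengths of elements of infinite order are bounded away from zero~\cite[III.$\Gamma$.3]{BH}, so $\pi_1(S)$ acts on $X$ with positive injectivity radius. For fixed $1\neq a\in F$ and all $n\geq0$, the axes of $t^{-n}at^n\in\pi_1(S)$ pass uniformly close to $t^{-n}$. But every generating set of $\pi_1(S)$ has an element moving $t^{-n}$ by at least $2n$. Indeed, $\pi_1(S)$ fixes a vertex $v$ of the Bass--Serre tree and no edge, so some generator moves $t^{-n}v$ by $2n$.

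\begin{proof}[Proof of the Corollary]
Let $X$ be a Cayley graph of $G$. By the fact just quoted, all surface subgroups act on $X$ with the same $\delta$ and $\epsilon$. Given one of genus $g$, take $\sigma$ and $f$ from the Proposition. We may assume that $f$ takes values in the vertex set $G$. As above, there is a spine of length at most $c_1g$, where the constants $c_i$ depend only on $X$. After removing vertices of valence one and suppressing those of valence two, it has at most $6g-3$ edges.

Orient each edge and label it by $f(p)^{-1}f(q)$, where $p$ and $q$ are the ends of any lift. The labels have total word length at most $c_2g$. The labeled graph determines the subgroup up to conjugacy, as the set of labels of loops at a vertex.

Cutting the $2g$ edges outside a maximal tree gives a tree with fewer than $8g$ edges and exactly $4g$ leaves. There are at most $c_3^g$ such trees, and at most $(4g)^{2g}$ pairings of the leaves. There are at most $c_4^g$ labelings, since the list of labels is a string of length at most $(c_2+6)g$ in a fixed finite alphabet. The Corollary follows.
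\end{proof}

\section{Proof of Theorem~\ref{thm:acyl}}\label{sec:acyl}

A function $\phi$ from a group to $\R$ is a \emph{quasimorphism} if $\tau(a,b)=\phi(ab)-\phi(a)-\phi(b)$ is bounded, and is \emph{homogeneous} if $\phi(a^n)=n\phi(a)$ for all $n\in\Z$. A homogeneous quasimorphism is invariant under conjugation and additive on commuting elements. Every quasimorphism $\psi$ has a \emph{homogenization} $a\mapsto\lim_k\psi(a^k)/k$, which is a homogeneous quasimorphism~\cite[Section 2.2]{Cal}.

\begin{lemma}\label{lem:qm}
If a homogeneous quasimorphism satisfies $|\phi(a)|\geq\epsilon>0$ for all $a\neq1$, then it is a homomorphism.
\end{lemma}

\begin{proof}
Let $\Delta=\sup|\tau|$. We use the classical expression of a commutator as a product of three squares:
$$
c:=a^{-1}bab^{-1}=a^{-2}(ab)^2b^{-2}.
$$
It gives $|\phi(c)-2\tau(a,b)|\leq2\Delta$. Exchanging $a$ and $b$ leaves $\tau(a,b)$ unchanged and replaces $c$ by a conjugate of $c^{-1}$. So also $|\phi(c)+2\tau(a,b)|\leq2\Delta$, and hence
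$$
|\phi(c)|+2|\tau(a,b)|\leq2\Delta.
$$
If $a$ and $b$ do not commute, then $|\tau(a,b)|\leq\Delta-\epsilon/2$. If they commute, then $\tau(a,b)=0$. Thus $\Delta\leq\max\{0,\Delta-\epsilon/2\}$, and $\Delta=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:acyl}]
(a) We may work with normalized spaces. Given $x,y\in X$ at distance $s$, and $u\in G$, put
$$
|u|=\max\{d(x,ux),d(y,uy)\},\qquad\psi(u)=d(x,uy)-s.
$$
Then $|\cdot|$ is symmetric and subadditive, and $|\psi(u)|\leq|u|$. For the points $x,ux,uy,uvy$, the three sums occurring in \eqref{eq:four} are $2s+\psi(uv)$, $2s+\psi(u)+\psi(v)$, and a number at most $|u|+|v|$. If $s\geq|u|+|v|$, the last is the smallest, so
\begin{equation}\label{eq:qm}
|\psi(uv)-\psi(u)-\psi(v)|\leq2.
\end{equation}
If $s\geq2|u|$, then \eqref{eq:mid}, together with \eqref{eq:qm} for $v=u^{-1}$, gives
\begin{equation}\label{eq:len}
\ell(u)\leq|\psi(u)|+6.
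\end{equation}

Suppose no $L$ works for some $\epsilon$ and $R$. Put $N=\lfloor2R/\epsilon\rfloor+2$. For each $n$ there is then an action of a group $G_n$ on a normalized space, with injectivity radius at least $\epsilon$, together with points $x_n,y_n$ at distance at least $n$ and $N$ distinct elements $u\in G_n$ with $|u|\leq R$. Let $\psi_n$ be the function $\psi$ for these data.

Fix a nonprincipal ultrafilter $\omega$. Let $H$ be the group of sequences $u=(u_n)\in\prod G_n$ with $\sup_n|u_n|<\infty$, modulo those with $u_n=1$ for $\omega$-almost all $n$. By \eqref{eq:qm}, the function $u\mapsto\lim_\omega\psi_n(u_n)$ is a quasimorphism on $H$. Let $\phi$ be its homogenization, so that $|\phi(u)|\leq\sup_n|u_n|$.

If $u\neq1$ in $H$ and $k\geq1$, then \eqref{eq:len} gives $k\epsilon\leq|\psi_n(u_n^k)|+6$ for $\omega$-almost all $n$. Hence $|\phi(u)|\geq\epsilon$. By Lemma~\ref{lem:qm}, $\phi$ is a homomorphism, so its values at distinct elements differ by at least $\epsilon$. But $H$ has $N$ distinct elements with values in $[-R,R]$, and $(N-1)\epsilon>2R$. This contradiction proves (a).

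(b) Bowditch~\cite{Bow2} proves the following. Let a one-ended finitely presented group $G$, with finite generating set $A$, act acylindrically on a hyperbolic space, with every nontrivial element loxodromic. Then for some automorphism $\theta$, some point is moved a bounded distance by every element of $\theta(A)$. The bound depends only on $G$, $A$, and the constants of hyperbolicity and acylindricity. In our situation every nontrivial element is loxodromic, and by (a) the action is acylindrical with constants depending only on $\delta$ and $\epsilon$.
\end{proof}

\end{document}
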